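\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ocM}{\overline{\cM}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pw}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Words, graph cycles, and the growth of $H^{4g-6}(\cM_g)$}
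\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Chan, Galatius, and Payne on the nonvanishing and exponential growth of $H^{4g-6}(\cM_g;\Q)$, with the same genera and the same growth rate. We write down cycles in Kontsevich's graph complex, indexed by pairs of words in two letters, on which the insertion product of cochains becomes matrix multiplication. One integral in each odd genus gives a cocycle, and the matrices of these cocycles generate a free algebra. The proof does not use the Grothendieck--Teichm\"uller Lie algebra, associators, operads, motives, or identities among multiple zeta values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cM_g$ be the moduli space of smooth complex curves of genus $g\ge2$, and let $\beta_0=1.3247\ldots$ be the real number with $\beta_0^3=\beta_0+1$. This paper gives a new proof of the following result of Chan, Galatius, and Payne \cite[Theorem~1.1]{CGP}.

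\begin{theorem}\label{thm:main}
If $g\in\{3,5\}$ or $g\ge7$, then $H^{4g-6}(\cM_g;\Q)\ne0$. For each positive $\beta<\beta_0$ there is a constant $c_\beta$ such that, for all $g\ge 2$,
\[
\dim H^{4g-6}(\cM_g;\Q)>\beta^g+c_\beta .
\]
\end{theorem}

\noindent The theorem refuted conjectures of Kontsevich \cite{Kon93} and of Church, Farb, and Putman \cite{CFP}.

The original proof passes from $\cM_g$ to Kontsevich's graph complex $G^{(g)}$ and then quotes two deep theorems. Willwacher identified graph cohomology in degree zero with the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite{Wil15}. Brown's work on mixed Tate motives \cite{Bro12}, which depends on a formula of Zagier \cite{Zag}, shows that $\mathfrak{grt}_1$ contains a free Lie algebra on generators of weights $3,5,7,\ldots$.

Several alternatives are now known. Willwacher removed the motives from Brown's argument \cite{Wil26a}, using Terasoma's version of Zagier's formula for associators \cite{Ter}. Freeness also follows from OpenAI's proof of the Deligne--Drinfeld conjecture \cite{OAI}, simplified in \cite{Wil26b,Simp}, which solves the pentagon equation in characteristic two. To reach $\cM_g$, both routes still need Drinfeld's elements of $\mathfrak{grt}_1$ \cite{Dri} and the isomorphism of \cite{Wil15}. Brown, Panzer, and Portner avoid $\mathfrak{grt}_1$ by showing that certain graph cocycles are motivic \cite{BPP}, building on \cite{RW} and \cite{Bro12}.

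Here we stay in the graph complex and pair explicit cocycles with explicit cycles. The Lie bracket of graph cochains is the commutator of an insertion product $\circ$, recalled in \S\ref{sec:bracket}. Our main construction turns that product into matrix multiplication.

\begin{theorem}\label{thm:cycles}
There is a matrix $C$, with rows and columns indexed by the words in two letters, whose entries are cycles of degree zero in $\bigoplus_g G^{(g)}$, and such that
\[
(\alpha\circ\beta)(C)=\beta(C)\,\alpha(C)
\]
for all cochains $\alpha$ and $\beta$ of degree zero.
\end{theorem}

\noindent Cochains are applied entry by entry, and each row of $C$ has finitely many nonzero entries. The formula for $C$ is \eqref{eq:C}. For odd $g\ge3$ we define a cocycle $\sigma_g$ by integrating over the projectivized cycle space of a graph, and we prove the following for this $C$.

\begin{theorem}\label{thm:free}
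The matrices $\sigma_3(C),\sigma_5(C),\ldots$ freely generate an associative algebra. Hence the free Lie algebra on $\sigma_3,\sigma_5,\ldots$ embeds in $\bigoplus_g H_0(G^{(g)})^\vee$.
\end{theorem}

Theorem~\ref{thm:main} then follows by counting words, together with one inequality.

\begin{theorem}\label{thm:comparison}
For $g\ge2$ we have $\dim H^{4g-6}(\cM_g;\Q)\ge\dim H_0(G^{(g)})$.
\end{theorem}

\noindent This is the easy part of \cite[Theorems~1.2 and~1.3]{CGP}; see also \cite[\S6]{AWZ}. We include the short proof. It uses the stable curve compactification and Deligne's weight spectral sequence. Apart from textbook material, these are the only results that the paper takes for granted.

\medskip

Many ingredients come from earlier work. The cocycle $\sigma_g$ is a form of Goncharov's Grassmannian polylogarithm \cite{Gon05a}, which Rojas has evaluated on the cycle spaces of wheels \cite{Roj}. Closely related graph cocycles are studied in \cite{RW,Bro21,BS,Por,PW}. Our sums of trees appear in \cite{GGL,Gon19,SW} and underlie Willwacher's map from graphs to Lie words \cite{Wil15}. Their boundary has the shape of Goncharov's coproduct \cite{Gon05b}. The numbers in Proposition~\ref{prop:lambda} are those in Zagier's formula. The final $2$-adic argument is Brown's \cite{Bro12}, phrased with the block filtration \cite{Kei}.

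Two things are new, as far as we know. The first is the matrix $C$, which takes the place of Willwacher's isomorphism. The second is the derivation of Zagier's numbers from one boundary relation among graphs, by a calculation with matrices of size at most four. This takes the place of the theorems of Zagier and Terasoma. The method gives only lower bounds, and does not determine $H_0(G^{(g)})$.

\section{Graphs and the graph complex}

This section fixes conventions and recalls the Lie bracket, which is standard \cite[\S3]{Wil15}.

\subsection{Kontsevich's graph complex}

Graphs are finite and nonempty. An \emph{orientation} is an ordering of the edges up to even permutations. We write an oriented graph as the product of its edges, which anticommute. Let $\cG$ be the real vector space spanned by isomorphism classes of oriented graphs, where reversing the orientation changes the sign and a graph with a loop is zero. A graph with parallel edges has an odd automorphism, so it is zero too. The boundary of a loopless graph $G=e_1\cdots e_n$ is
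\[
\partial G=\sum_i(-1)^{i-1}G/e_i .
\]
The \emph{graph complex} $G^{(g)}\subset\cG$ is spanned by the connected graphs with first Betti number $b_1=g$ and all valences at least three. A graph in $G^{(g)}$ with $2g+k$ edges has degree $k$.

Call an arbitrary graph \emph{balanced} if it has $n\ge2$ vertices and $2n-2$ edges. A \emph{cochain} is a linear functional on $\cG$. It has \emph{degree zero} if it is supported on balanced graphs.

\subsection{The insertion product}\label{sec:bracket}

For a nonempty set $S$ of vertices of $G$, let $G[S]$ be the induced subgraph and let $G/S$ be the result of collapsing $G[S]$ to a point. Orient them so that the edges of $G[S]$ followed by those of $G/S$ give the orientation of $G$. For cochains $\alpha$ and $\beta$, put
\[
(\alpha\circ\beta)(G)=\sum_S\beta(G[S])\,\alpha(G/S),
\qquad [\alpha,\beta]=\alpha\circ\beta-\beta\circ\alpha .
\]
These operations preserve degree zero. Let $\mu$ be the cochain dual to the graph with two vertices and one edge. For $\alpha$ of degree zero,
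\begin{equation}\label{eq:mu}
(\alpha\circ\mu)(G)=\alpha(\partial G),\qquad
(\mu\circ\alpha)(G)=\sum_{v\text{ univalent}}\alpha(G-v).
\end{equation}
Say that $\alpha$ is \emph{closed} if $[\alpha,\mu]=0$. Then $\alpha(\partial G)=0$ whenever $G$ has no univalent vertex, so $\alpha$ defines a functional on each $H_0(G^{(g)})$.

\begin{lemma}\label{lem:lie}
The closed cochains of degree zero form a Lie algebra.
\end{lemma}

\begin{proof}
The value of $(\alpha\circ\beta)\circ\gamma-\alpha\circ(\beta\circ\gamma)$ on $G$ is the sum of
$\gamma(G[T])\,\beta(G[S])\,\alpha(G/T/S)$ over disjoint $S$ and $T$. This is symmetric in $\beta$ and $\gamma$ if one of them is supported on graphs with an even number of edges. The Jacobi expression is the alternating sum of six such associators. It therefore vanishes on three cochains of degree zero, and also on two such cochains and $\mu$.
\end{proof}

\section{Cocycles from integrals}

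Here we construct a closed cochain $\sigma_g$ for each odd $g\ge3$ and show that it is nonzero on a wheel.

\subsection{Integrals of logarithms}

The following is a variant of Kontsevich's vanishing lemma \cite[\S6.6]{Kon03}; compare also \cite{Kho}.

\begin{lemma}\label{lem:integral}
Let $m\ge1$ and $u_j=\log|f_j|$ for $0\le j\le 2m$, where each $f_j$ is a product of nonzero affine functions on $\C^m$ and their inverses. Then
\[
\int_{\C^m}u_0\,du_1\cdots du_{2m}
\]
converges absolutely, is alternating in $u_0,\ldots,u_{2m}$, and vanishes if $u_0$ is constant.
\end{lemma}

\begin{proof}
Let $U\subset\C^m$ be the complement of the zero sets of the affine factors. For convergence we may assume, by multilinearity, that each $f_j$ is affine. Put $\theta_j=\arg f_j$. The complex structure has determinant one and takes $du_j$ to $d\theta_j$, so $du_1\cdots du_{2m}=d\theta_1\cdots d\theta_{2m}$. A point $z\in U$ where this form is nonzero is the only solution of the $2m$ real affine equations $\operatorname{Im}(e^{-\ii\theta_j(z)}f_j)=0$, because their linear parts are $|f_j(z)|\,d\theta_j$. On the set of such points, the map $(\theta_1,\ldots,\theta_{2m})$ to the torus is therefore injective, and by Cramer's rule $f_0$ is a ratio of trigonometric polynomials in the $\theta_j$. Convergence follows, since $\log|P|$ is integrable on the torus for every nonzero trigonometric polynomial $P$.

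Now let the $f_j$ be general, and let $\overline U$ be the closure of the graph of $(f_1,\ldots,f_{2m})$ in $\PP^m\times(\C^*)^{2m}$. The map $u=(u_1,\ldots,u_{2m})$ extends to a proper map $\overline U\to\R^{2m}$. It sends the Borel--Moore fundamental class of the variety $\overline U$ to $d\,[\R^{2m}]$ for some integer $d$. Since $\overline U\smallsetminus U$ has smaller dimension, almost every point of $\R^{2m}$ has $d$ preimages in $U$, counted with signs. But $\int|du_1\cdots du_{2m}|$ is finite and $\R^{2m}$ has infinite volume, so $d=0$. By change of variables, the integral vanishes when $u_0$ is constant and when $u_0=u_j$ for some $j\ge1$. Being multilinear, it is alternating.
\end{proof}

\subsection{The cocycles}

Let $G$ be connected and bridgeless, with $b_1(G)=g$. The coefficient of an edge $e$ in a cycle is a nonzero linear form $f_e$ on $H_1(G;\C)$, well defined up to sign. Let $L\subset\Z^{E(G)}$ be the lattice spanned by differences of edges. Sending $e-e'$ to $\log|f_e/f_{e'}|$ turns elements of $L$ into functions on $\PP(H_1(G;\C))$. By Lemma~\ref{lem:integral} there is a homomorphism
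\[
\Phi\colon{\textstyle\bigwedge^{2g-1}}L\to\R,\qquad
u_0\wedge\cdots\wedge u_{2g-2}\mapsto\int_{\PP(H_1(G;\C))}u_0\,du_1\cdots du_{2g-2}.
\]
Let $\iota$ be the odd derivation of $\bigwedge\Z^{E(G)}$ sending each edge to $1$. Then $\iota^2=0$, and $\iota(e_1\cdots e_n)=(e_2-e_1)\cdots(e_n-e_1)$ lies in $\bigwedge^{n-1}L$.

\begin{definition}
If $G=e_1\cdots e_{2g}$ is connected and bridgeless with $b_1(G)=g$, put $\sigma_g(G)=\Phi(\iota(e_1\cdots e_{2g}))$. On all other graphs put $\sigma_g=0$.
\end{definition}

\noindent We apply this definition to loopless graphs. It respects isomorphisms and changes of orientation, so it gives a cochain of degree zero.

\begin{lemma}\label{lem:vanish}
If $G$ has a nonempty proper set of edges $S$ with $|S|\le2b_1(S)$, then $\sigma_g(G)=0$. In particular, $\sigma_g$ vanishes on graphs with a proper balanced subgraph.
\end{lemma}

\begin{proof}
We may assume that $G$ is as in the first case of the definition. Put $h=b_1(S)$. Since $G$ is bridgeless, $h<g$, so we may take $e_1,e_2\notin S$. In the chart $f_{e_1}=1$, the integrand is $\log|f_{e_2}|\prod_{j\ge3}d\log|f_{e_j}|$. Dividing this chart by the translations in $H_1(S;\C)$ gives a projection $\C^{g-1}\to\C^{g-1-h}$, and $f_e$ is pulled back from the base for $e\notin S$. Thus $2g-2-|S|$ of the differentials come from a space of real dimension $2g-2-2h$. If $|S|<2h$, the integrand is zero. If $|S|=2h$, the integral of $\prod_{e\in S}d\log|f_e|$ over almost every fiber is zero, by Lemma~\ref{lem:integral}.
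\end{proof}

Let $W_g$ be the wheel, obtained by joining a central vertex to every vertex of a $g$-cycle.

\begin{proposition}\label{prop:sigma}
For odd $g\ge3$, the cochain $\sigma_g$ is closed and $\sigma_g(W_g)\ne0$.
\end{proposition}

\begin{proof}
We compare the two expressions in \eqref{eq:mu}. Both vanish unless $G$ is connected, with $b_1(G)=g$ and $2g+1$ edges. If $G$ is bridgeless, contracting an edge changes neither $H_1(G;\C)$ nor the other forms $f_e$. Hence
\[
\sigma_g(\partial G)=\Phi\bigl(\iota^2(e_1\cdots e_{2g+1})\bigr)=0,
\]
and there is no univalent vertex. If $G$ has two or more bridges, every term vanishes. Suppose there is exactly one bridge $e$, so that only $G/e$ can contribute. If $e$ ends at a univalent vertex, the two expressions agree. Otherwise $G/e$ is a one-point union of two graphs with edges, and Lemma~\ref{lem:vanish} applies to one of them.

The triangles at the center of $W_g$ give coordinates $z_j$ on $H_1(W_g;\C)$, for $j\in\Z/g$, in which the forms $f_e$ are $z_j$ and $z_j-z_{j+1}$. Write $z_{j+1}/z_j=e^{r_j+\ii\theta_j}$, so that $\sum r_j=0$ and $\sum\theta_j\equiv0$. For $r_j\neq0$,
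\[
\ell_j:=\log|1-z_{j+1}/z_j|=\max(r_j,0)-\sum_{n\ge1}\frac{e^{-n|r_j|}}{n}\cos n\theta_j .
\]
The functions $\ell_1,\ldots,\ell_g,r_1,\ldots,r_{g-1}$ come from a basis of $L$, so
\[
\sigma_g(W_g)=\pm\int\ell_g\prod_{j<g}\frac{\partial\ell_j}{\partial\theta_j}\,d\theta_j\,dr_j .
\]
Now use $\cos n\theta_g=\operatorname{Re}\prod_{j<g}e^{\ii n\theta_j}$ and $\int_0^{2\pi}e^{\ii n\theta}\sin n'\theta\,d\theta=\ii\pi\delta_{nn'}$. Since $g$ is odd,
\[
\sigma_g(W_g)=\pm\pi^{g-1}\int_{\R^{g-1}}\sum_{n\ge1}\frac1n\,e^{-n(|r_1|+\cdots+|r_g|)}\,dr_1\cdots dr_{g-1}\ne0.\qedhere
\]
\end{proof}

\section{Cycles from words}

The goal of this section is Theorem~\ref{thm:cycles}. All words are in the letters $x$ and $y$, and a \emph{subword} occupies a nonempty interval of positions.

\subsection{Sums of trees}\label{sec:trees}

Consider trivalent trees drawn in a disk, with their leaves at fixed points of the boundary. An edge ending at a leaf is a \emph{leg}. A \emph{branch} is an edge $f$ together with everything on one side of it. It has an odd number of edges. We orient it as $f$ if it is a single edge, and otherwise recursively as $fB'B''$, where $B'$ and $B''$ are the next two branches in counterclockwise order.

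A whole tree is oriented as $B_1B_2B_3$, using the branches at an inner vertex in counterclockwise order. This product is cyclically invariant. It is also independent of the vertex, since both ends of an inner edge $f$ give $fB_1B_2B_3B_4$, where the $B_i$ are now the four branches next to $f$. Equivalently, the tree is oriented as a branch starting from any leaf.

Fix two vertices named $x$ and $y$. For a word $w$ of length at least four, label the boundary points by the letters of $w$. Let $Z(w)$ be the sum of all trees with these leaves, with each leaf glued to the vertex named by its label. It is invariant under rotation of $w$. For shorter words put $Z(w)=0$; in length three the tree would have parallel edges anyway. We multiply such graphs by gluing at $x$ and $y$, so the $Z(w)$ anticommute. Let $\omega$ denote an edge joining $x$ to $y$.

\begin{lemma}\label{lem:Z}
We have $\partial Z(w)=\sum Z(pw')\,Z(pw'')$, summed over all positions of $w$ and all ways to write the rotation of $w$ starting there as a letter $p$ followed by words $w'$ and $w''$.
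\end{lemma}

\begin{proof}
Each tree with one four-valent vertex arises twice by contracting an inner edge, with orientations $B_1B_2B_3B_4$ and $B_2B_3B_4B_1$. These cancel. Contracting the leg $f$ in $fB'B''$ gives $B'B''$. This yields the stated sum, together with the terms where $B'$ or $B''$ is a single edge. Each pair of cyclically adjacent letters $w_i,w_{i+1}$ contributes
\[
\omega\,\bigl(Z(w\smallsetminus w_{i+1})-Z(w\smallsetminus w_i)\bigr)
\]
to these extra terms. (If $w_i=w_{i+1}$, the single edge is a loop, and the displayed expression is also zero.) The sum over $i$ telescopes to zero.
\end{proof}

Call a subword $v$ of $w$ \emph{interior} if it has a left neighbor $p$ and a right neighbor $q$, and then put $I(v\subset w)=Z(pv)-Z(qv)$. Define a matrix $I$ indexed by words by
\[
I_{w,w'}=\sum_{v\text{ interior},\ w\smallsetminus v=w'}I(v\subset w).
\]

\begin{lemma}\label{lem:MC}
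We have $\partial I=I^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Z} to $Z(pv)$ and $Z(qv)$. In each term, one factor consists of a subword $v'$ of $v$ together with the letter cyclically before or after it. That factor comes first in the former case and second in the latter. So for $o=p$ and for $o=q$,
\[
\partial Z(ov)=\sum_{v'\subset v}I(v'\subset pvq)\,Z\bigl(o(v\smallsetminus v')\bigr)+\sum_{v=v_1v_2}Z(qv_2)\,Z(pv_1).
\]
The last sum removes the terms in which $v'$ is joined to the absent neighbor of $v$. It is the same in both cases, so it cancels in the difference.

Hence $\partial I$ is the part of $I^2$ in which the two deleted subwords together fill an interval. In the remaining terms of $I^2$, the two subwords are separated by at least one letter. They can be deleted in either order with the same neighbors, and the two orders cancel.
\end{proof}

\subsection{Fans}

Take a path with vertices $y,x_1,\ldots,x_r$ and edges $e_1,\ldots,e_r$. Write $I^{(i)}$ for the matrix $I$ with its trees attached to $x_i$ and $y$ in place of $x$ and $y$. Forgetting the names of the vertices, define
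\begin{equation}\label{eq:C}
C=\sum_{r\ge1}e_1I^{(1)}\,e_2I^{(2)}\cdots e_rI^{(r)} .
\end{equation}
Each entry is a finite signed sum of graphs $e_1T_1\cdots e_rT_r$, which we call \emph{fans}. See Figure~\ref{fig:fan}.

\begin{figure}[h]
\begin{tikzpicture}[dot/.style={fill,circle,inner sep=1.6pt},blob/.style={draw,circle,fill=white,inner sep=2pt}]
\node[dot,label=below:$y$] (y) at (0,0) {};
\node[dot,label=above:$x_1$] (x1) at (-2.4,2.6) {};
\node[dot,label=above:$x_2$] (x2) at (0,3.1) {};
\node[dot,label=above:$x_3$] (x3) at (2.4,2.6) {};
\node[blob] (t1) at (-1.25,1.35) {$T_1$};
\node[blob] (t2) at (0,1.6) {$T_2$};
\node[blob] (t3) at (1.25,1.35) {$T_3$};
\foreach \i in {1,2,3}{
\draw (t\i) to[bend left=14] (x\i); \draw (t\i) to[bend right=14] (x\i);
\draw (t\i) to[bend left=12] (y); \draw (t\i) to[bend right=12] (y);}
\draw[very thick] (y) to[bend left=55] node[left] {$e_1$} (x1);
\draw[very thick] (x1) -- node[above] {$e_2$} (x2) -- node[above] {$e_3$} (x3);
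\end{tikzpicture}
\caption{A fan with three trees.}\label{fig:fan}
\end{figure}

\begin{lemma}\label{lem:fan}
In a fan without parallel edges, the balanced induced subgraphs are exactly the initial fans $e_1T_1\cdots e_nT_n$ with $1\le n\le r$.
\end{lemma}

\begin{proof}
Let $S$ be a set of at least two vertices, and let $\chi$ be the number of edges it spans minus $2|S|$. We must decide when $\chi=-2$. Split $S$ into \emph{pieces}: the components of its intersection with the path, and the components of its intersection with the inner vertices of each tree. A path piece with $m$ vertices contributes $-m-1$ to $\chi$. A tree piece with $m$ vertices and $l$ legs ending in $S$ contributes $l-m-1$.

By trivalence $l\le m+2$, with equality only if all of $T_i$ lies in $S$. If $x_i$ or $y$ is missing from $S$, then $l\le m$, since there are no parallel edges.

Suppose $y\notin S$. Then every piece contributes a negative amount. Some piece contributes $-m-1$: a path piece or, if there is none, any tree piece. As $|S|\ge2$, we get $\chi<-2$.

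Suppose $S$ contains $y$ and exactly $n$ of the $x_i$. The path contributes at most $-n-2$, with equality exactly when these are $x_1,\ldots,x_n$. The trees contribute at most $n$, with equality exactly when $S$ contains all of $T_i$ for $x_i\in S$ and no inner vertex of any other tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
A trivalent tree with at least four leaves has at least two vertices that carry two legs. In a nonzero fan, each such vertex of $T_i$ is joined to both $x_i$ and $y$. So all valences are at least three. Fans are connected and balanced, and hence lie in degree zero of the graph complex.

Each block $e_iI^{(i)}$ has an even number of edges. Contracting $e_1$ creates parallel edges in $T_1$. Contracting $e_{i+1}$ replaces the blocks $i$ and $i+1$ by the single block $e_i(I^2)^{(i)}$. Contracting the edges of the $i$th tree replaces block $i$ by $-e_i(\partial I)^{(i)}$. Summing over $r$ gives $\partial C=0$, by Lemma~\ref{lem:MC}.

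Collapsing an initial fan leaves the fan on the remaining trees. By Lemma~\ref{lem:fan},
\[
(\alpha\circ\beta)(e_1T_1\cdots e_rT_r)=\sum_{n=1}^{r-1}\beta(e_1T_1\cdots e_nT_n)\,\alpha(e_{n+1}T_{n+1}\cdots e_rT_r).
\]
Substituting in \eqref{eq:C} gives $(\alpha\circ\beta)(C)=\beta(C)\alpha(C)$.
\end{proof}

\section{Values of the cocycles on trees}

Throughout this section $g\ge3$ is odd and $N=g+1$. By Lemma~\ref{lem:vanish}, $\sigma_g$ vanishes on fans with more than one tree. So $\sigma_g(C)$ is determined by the numbers
\[
h(w)=\sigma_g(\omega Z(w)),
\]
for words $w$ of length $N$. The function $h$ is invariant under rotation and under exchanging $x$ and $y$, and it vanishes on constant words.

Call two adjacent letters a \emph{repeat} if they are equal and a \emph{change} otherwise. A cyclic word of length $N$ has an even number of repeats. We will need $h$ only on those with at most two. Orient $W_g$ as $f_1l_1\cdots f_gl_g$, where $f_i$ is the rim edge arriving at the spoke $l_i$. By Proposition~\ref{prop:sigma} we may rescale $\sigma_g$ so that $\sigma_g(W_g)=-g$.

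\begin{proposition}\label{prop:lambda}
The function $\tilde h=h+2^g-2$ vanishes on alternating words. On a cyclic word consisting of a repeat, $i$ changes, a repeat, and $g-1-i$ changes, its value is
\[
\lambda_i=2g\binom{g-1}{i}\cdot
\begin{cases}1&\text{if $i$ is even,}\\ 1-2^{1-g}&\text{if $i$ is odd.}\end{cases}
\]
\end{proposition}

The proof occupies the rest of this section.

\subsection{Two identities}

The second identity below is a form of the Kashiwara--Vergne divergence equation \cite{AT}. The link between that equation and graphs with one cycle goes back to \cite{SW}.

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item For each letter $p$, the sum $\psi_p=\sum_w h(pw)\,w$ over words of length $g$ is a Lie polynomial.
\item If $w$ is a nonconstant word of length $g$, and $w^{(i)}$ is obtained by doubling its $i$th letter, then $\sum_{i=1}^g h(w^{(i)})=g$.
\end{enumerate}
\end{lemma}

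\begin{proof}
Root each tree at the leaf $p$. Exchanging the two branches beyond a vertex preserves the graph and reverses its orientation. Averaging over these exchanges replaces the word on the leaves by a multiple of the corresponding iterated commutator. This proves (1).

For (2), let $\Omega$ be the sum of the graphs in the disk formed by a cycle of length $m\ge2$ with one trivalent branch pointing outward at each vertex, and with leaves labeled by $w$. Glue the leaves to $x$ and $y$ as before. Orient each term as $f_1B_1\cdots f_mB_m$, where $f_j$ is the edge of the cycle arriving at $B_j$. Since $w$ is nonconstant, $\omega\Omega$ has no univalent vertex, so $\sigma_g(\partial(\omega\Omega))=0$. There are four kinds of contraction.

\emph{The edge $\omega$.} This creates parallel edges unless every branch is a leg. The result is $W_g$.

\emph{Edges other than $\omega$ and the legs.} These cancel in pairs. Contracting $f_{j+1}$ gives $\cdots f_jB_jB_{j+1}\cdots$, and contracting $f$ in $\cdots f_j(fB_jB_{j+1})\cdots$ gives its negative. Edges deeper in a branch cancel as in Lemma~\ref{lem:Z}.

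\emph{A leg inside a larger branch.} The other outward branch at its vertex becomes a tree attached only to $x$ and $y$. If this tree is a single edge, the graph is zero. Otherwise it forms a proper balanced subgraph together with $\omega$, and Lemma~\ref{lem:vanish} applies.

\emph{A leg that is a whole branch,} say $B_1$, at the $i$th letter. The cycle opens, giving $\omega f_2B_2\cdots f_mB_mf_1$. This is a term of $\omega Z(w^{(i)})$ with its standard orientation. Every term arises once, from the path between the two copies of the doubled letter.

Therefore $\sigma_g(W_g)+\sum_ih(w^{(i)})=0$.
\end{proof}

\subsection{Trace functions}

For complex square matrices $X$ and $Y$ of the same size, put
\[
\cH(X,Y)=\sum_wh(w)\tr w(X,Y),\qquad
\cE(X,Y)=\tr\bigl((X+Y)^N-X^N-Y^N\bigr).
\]
Thus $\cH=\tr(X\psi_x+Y\psi_y)$. By Lemma~\ref{lem:two}(1), $\cH$ vanishes on scalars and is unchanged when scalars are added to $X$ and $Y$. For the same reason, for $2\times2$ matrices,
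\begin{equation}\label{eq:tensor}
\cH(X\otimes1+1\otimes X',\;Y\otimes1+1\otimes Y')=2\cH(X,Y)+2\cH(X',Y').
\end{equation}

For a square matrix $A$ with four blocks $A_{pq}$, indexed by $p,q\in\{x,y\}$, put
\[
\tr_wA=\tr(A_{w_1w_2}A_{w_2w_3}\cdots A_{w_nw_1}),\qquad
\cK(A)=\sum_{w}(h(w)-1)\tr_wA,
\]
where the sum is over nonconstant words of length $N$. Call $A$ a \emph{partner} of $(X,Y)$ if there are factorizations $X=P_xQ_x$ and $Y=P_yQ_y$ with $A_{pq}=Q_pP_q$. In that case $X$, $Y$, and $X+Y$ have the same nonzero eigenvalues as $A_{xx}$, $A_{yy}$, and $A$. Also $\tr_wA=\tr w(X,Y)$, so
\[
\cK(A)=\cH(X,Y)-\cE(X,Y).
\]

\begin{lemma}\label{lem:shift}
For every scalar $z$ we have $\cK(A+z)=\cK(A)$.
\end{lemma}

\begin{proof}
Differentiating at $z=0$ deletes one factor $A_{xx}$ or $A_{yy}$. By cyclic symmetry, the derivative is $\frac Ng\sum_w\sum_i(h(w^{(i)})-1)\tr_wA$, summed over nonconstant words of length $g$. This vanishes for all $A$, by Lemma~\ref{lem:two}(2).
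\end{proof}

\noindent Shifting a partner by a scalar is Katz's middle convolution, in the additive form of \cite{DR}. Compare the translation invariance of iterated beta integrals in \cite{HS}.

We abbreviate $z_1^N+\cdots+z_n^N$ to $\pw{z_1,\ldots,z_n}$. Signs of entries do not matter, as $N$ is even.

\begin{lemma}\label{lem:rank2}
If $X$, $Y$, $X+Y$ are $2\times2$ matrices with eigenvalues $\pm\xi$, $\pm\eta$, $\pm\zeta$, then
\[
\cH(X,Y)=\pw{\zeta+\xi+\eta,\ \zeta+\xi-\eta,\ \zeta-\xi+\eta,\ \zeta-\xi-\eta}-\pw{2\xi,2\eta,2\zeta}.
\]
\end{lemma}

\begin{proof}
The matrices $X+\xi$ and $Y+\eta$ have rank at most one. So they have a $2\times2$ partner $A$, with diagonal entries $2\xi,2\eta$ and eigenvalues $\xi+\eta\pm\zeta$. The singular matrix $A-(\xi+\eta-\zeta)$ is a partner of the pair of scalars on its diagonal. Lemma~\ref{lem:shift} now gives $\cH(X,Y)-\cE(X+\xi,Y+\eta)=-\cE(\zeta+\xi-\eta,\zeta-\xi+\eta)$.
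\end{proof}

\subsection{A matrix of size four}

Let $s,t,u,v$ be variables, and put
\[
a=\tfrac{v+u+s+t}2,\quad b=\tfrac{v+u-s-t}2,\quad c=\tfrac{v-u+s-t}2,\quad d=\tfrac{v-u-s+t}2,
\]
and $(s',t',u',v')=(s-a,t-a,u-a,v-a)$. Consider the matrix with $2\times2$ blocks
\[
A=\left(\begin{array}{cc|cc}s&0&c&a\\0&-s&b&d\\\hline d&a&t&0\\b&c&0&-t\end{array}\right).
\]
Up to reordering the basis,
$A+v=\left(\begin{smallmatrix}a&a\\b&b\end{smallmatrix}\right)\otimes1+1\otimes\left(\begin{smallmatrix}c&c\\d&d\end{smallmatrix}\right)$,
so $A$ has eigenvalues $\pm u,\pm v$. We evaluate $\cK(A)$ by making three shifts that lead to a pair of the form \eqref{eq:tensor}. This imitates Anderson's evaluation of the Selberg integral \cite{And}, an integral that also enters \cite{Ter}.

\begin{lemma}\label{lem:rank4}
We have
\[
\cK(A)=2\pw{a,b,c,d}+(2^N-2)\bigl(\pw{s',t',u',v'}-\pw{s,t,u,v}\bigr)-2\pw{u+v,u-v}.
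\]
\end{lemma}

\begin{proof}
Both sides are polynomials, so we may take $s,t,u,v$ generic. Define
\begin{align*}
X_1&=\begin{pmatrix}b&d&0\\b&d&0\\c&-c&a+c\end{pmatrix},&
Y_1&=\begin{pmatrix}a+d&-d&d\\0&c&b\\0&c&b\end{pmatrix},\\
X_4&=\begin{pmatrix}b&d&d\\b&d&b\\0&0&c-a\end{pmatrix},&
Y_4&=\begin{pmatrix}d-a&0&0\\-b&c&-b\\c&-c&b\end{pmatrix},
\end{align*}
and
\[
(X_2,Y_2)=(X_1-a-c,\;Y_1-a-d),\qquad (X_3,Y_3)=(X_4+a-c,\;Y_4+a-d).
\]
We specify a factorization by giving one factor of full rank. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis. Taking $P_x$ with columns $\epsilon_3,\epsilon_1+\epsilon_2$ and $P_y$ with columns $\epsilon_1,\epsilon_2+\epsilon_3$ shows that $A+v$ is a partner of $(X_1,Y_1)$. Taking $Q_x$ with rows $\epsilon_1,\epsilon_2$ and $Q_y$ with rows $\epsilon_2,\epsilon_3$ shows that
\[
A'=\left(\begin{array}{cc|cc}
b-a-c&d&-d&d\\ b&d-a-c&c-a-d&b\\\hline b&d-a-c&c-a-d&b\\ c&-c&c&b-a-d
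\end{array}\right)
\]
is a partner of $(X_2,Y_2)$. Taking $P_x$ with columns $\epsilon_1,\epsilon_2$ and $P_y$ with columns $-\epsilon_2,\epsilon_3$ shows that $A'+2a$ is a partner of $(X_3,Y_3)$.

The matrices $X_4$ and $Y_4$ have rank two and trace $2v'$. With $\kappa=cd-ab$, one computes
\[
X_4Y_4=\kappa+(0,b,c)^{T}(c-a,\,a-c,\,b-d),\qquad\text{and so}\qquad X_4Y_4X_4=\kappa X_4 .
\]
For factorizations through $\C^2$, the off-diagonal blocks of the partner therefore have product $\kappa$. In suitable bases this partner is $A''+v'$, where
\[
A''=\begin{pmatrix}R&1\\\kappa&R'\end{pmatrix},\qquad \tr R=\tr R'=0 .
\]
Finally, $A''$ is a partner of $(X_5,Y_5)=(\pi_xA'',\pi_yA'')$, where $\pi_x$ and $\pi_y$ are the two block projections. Following the shifts from $A$ gives the nonzero eigenvalues at each stage:
\[
\begin{array}{c|c|c|c}
i&X_i&Y_i&X_i+Y_i\\\hline
1&v+s,\ v-s&v+t,\ v-t&v+u,\ v-u,\ 2v\\
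2&-v-s,\ -2s&-v-t,\ -2t&2u',\ -2a,\ -s-t\\
3&u+t,\ -2s'&u+s,\ -2t'&2u,\ 2a,\ u+v\\
4&-u-t,\ v-s&-u-s,\ v-t&-s-t,\ v-u,\ 2v'\\
5&s',\ -s'&t',\ -t'&u',\ -u',\ v',\ -v'
\end{array}
\]
Write $\cH_i$ and $\cE_i$ for the values at $(X_i,Y_i)$. We have $\cH_1=\cH_2$ and $\cH_3=\cH_4$, so three applications of Lemma~\ref{lem:shift} give
\begin{align*}
\cK(A)-\cH_5&=-\cE_1+\cE_2-\cE_3+\cE_4-\cE_5\\
&=2^N\bigl(\pw{s',t',u',v'}-\pw{s,t,u,v}\bigr)+2\pw{s',t',s+t}-2\pw{u',v',u+v}.
\end{align*}

It remains to find $\cH_5$. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\Lambda=\operatorname{diag}(-\kappa J,J)$. The matrix $\Sigma=\Lambda A''$ is symmetric and invertible. The matrix $\Sigma X_5=-A''^{\,T}\Lambda\pi_xA''$ is skew, and likewise $\Sigma Y_5$. Hence $X_5$ and $Y_5$ lie in the orthogonal Lie algebra of $\Sigma$, which is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ acting on $\C^2\otimes\C^2$. By the last row of the table, the two components have $(\xi,\eta,\zeta)=\frac12(s',t',v'\pm u')$. Up to sign, the eight numbers $\frac12(v'\pm u'\pm s'\pm t')$ are $a,b,c,d,s,t,u,v$. So \eqref{eq:tensor} and Lemma~\ref{lem:rank2} give
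\[
\cH_5=2\pw{a,b,c,d,s,t,u,v}-4\pw{s',t'}-2\pw{s+t,u-v}.
\]
Adding the last two displays proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lambda}]
Work modulo terms of degree at least three in $s$ and $t$. A word with $k$ cyclic repeats has $\tr_wA$ of order $k$ in $s,t$, so only words with $k\le2$ matter. Add $(2^g-1)\tr A^N=(2^N-2)\pw{u,v}$ to both sides of Lemma~\ref{lem:rank4}, and expand by the binomial theorem. With $\rho_\pm=(u\pm v)^{g-1}$, the result is
\begin{equation}\label{eq:expand}
\sum_w\tilde h(w)\tr_wA\equiv Ng\Bigl((s^2+t^2)(\rho_++\rho_-)-2(1-2^{1-g})\,st\,(\rho_+-\rho_-)\Bigr).
\end{equation}
At $s=t=0$, both off-diagonal blocks of $A$ equal one matrix $M$, with eigenvalues $v$ and $-u$. Setting $s=t=0$ in \eqref{eq:expand} shows that $\tilde h$ vanishes on alternating words.

The diagonal blocks are $s\tau$ and $t\tau$, where $\tau=\operatorname{diag}(1,-1)$ exchanges the eigenvectors of $M$. So for $i+j=g-1$ we have $\tr(\tau M^i\tau M^j)=(-1)^i(u^iv^j+u^jv^i)$. Let $\lambda_i$ denote the value of $\tilde h$ to be computed; by rotation, $\lambda_i=\lambda_j$. The sum over words with two cyclic repeats is $N/2$ times the sum over those that begin with a repeat. The left side of \eqref{eq:expand} is therefore
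\[
N(s^2+t^2)\sum_{i\text{ even}}\lambda_iu^iv^j-2Nst\sum_{i\text{ odd}}\lambda_iu^iv^j .
\]
Comparing coefficients gives the proposition.
\end{proof}

\section{The boundary of the moduli space}

We recall two classical facts and deduce Theorem~\ref{thm:comparison}.

First, $\ocM_g$ is a smooth proper Deligne--Mumford stack of dimension $3g-3$, and the complement of $\cM_g$ is a normal crossings divisor \cite{DM}. Let $\cD^{(p)}$ be the normalization of the locus where at least $p$ branches meet, with $\cD^{(0)}=\ocM_g$. Its connected components are the stacks $[\ocM_\Gamma/\Aut\Gamma]$. Here $\Gamma$ runs over the stable graphs of genus $g$ with $p$ edges, whose vertices are labeled by genera, and $\ocM_\Gamma$ is the product of the moduli spaces of pointed stable curves at the vertices. The $p$ branches correspond to the edges of $\Gamma$, and forgetting a branch contracts its edge. Contracting a loop raises the genus of its vertex by one. See \cite[Chapter~XII, \S10]{ACG}.

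Second, let $\varepsilon_p$ be the sign local system of the $p$ branches on $\cD^{(p)}$. There is a spectral sequence
\[
E_1^{p,q}=H^q(\cD^{(p)};\varepsilon_p)\ \Longrightarrow\ H_c^{p+q}(\cM_g;\R),
\]
in which $d_1$ is the alternating sum of restriction maps. It degenerates at $E_2$, because $E_1^{p,q}$ is pure of weight $q$. This is the Poincar\'e dual of Deligne's weight spectral sequence \cite[\S3.2]{Del}; for the stack $\ocM_g$, see also \cite[\S6]{GK}.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The row $q=0$ is dual to the complex spanned by oriented stable graphs of genus $g$, with the signed sum of edge contractions as differential. The graphs that have a loop or a vertex of positive genus span a subcomplex. So do the other graphs: those with parallel edges are zero, and contracting an edge of a simple graph creates no loop. This second subcomplex is $G^{(g)}$. Hence $H_0(G^{(g)})^\vee$ is a direct summand of $E_2^{2g,0}=E_\infty^{2g,0}\subset H_c^{2g}(\cM_g;\R)$. By Poincar\'e duality, the last space is dual to $H^{4g-6}(\cM_g;\R)$.
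\end{proof}

\section{Freeness and growth}

We can now prove the two remaining theorems of the introduction. For a cochain $\alpha$ of degree zero, define an operator on the span of all words by $D_\alpha w=\sum_{w'}\alpha(C_{w,w'})\,w'$. Theorem~\ref{thm:cycles} says that $D_{\alpha\circ\beta}=D_\alpha D_\beta$. Write $D_g$ for $D_{\sigma_g}$, so that
\begin{equation}\label{eq:D}
D_gw=\sum_v\bigl(\tilde h(pv)-\tilde h(qv)\bigr)\,(w\smallsetminus v),
\end{equation}
summed over interior subwords $v$ of length $g$, with neighbors $p$ and $q$.

Encode a word that begins with $x$ and has $r$ repeats as $(n_0,\ldots,n_r)$, where the $n_i$ count the changes before, between, and after the repeats. For example, $xy=(1)$ and $xyyxy=(1,2)$. Put $\lambda_i=0$ unless $0\le i\le g-1$, so that $\lambda_i=\lambda_{g-1-i}$ for all integers $i$.

\begin{lemma}\label{lem:leading}
The operator $D_g$ lowers the number of repeats. Modulo words with at most $r-2$ repeats,
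\[
D_g(n_0,\ldots,n_r)\equiv\sum_{\substack{1\le m\le r\\ n_{m-1}+n_m\ge g}}
(\lambda_{n_{m-1}}-\lambda_{n_m})\,(n_0,\ldots,n_{m-1}+n_m-g+1,\ldots,n_r).
\]
\end{lemma}

\begin{proof}
A term of \eqref{eq:D} vanishes unless $p\ne q$. In that case the $g+1$ adjacent pairs in $pvq$ include an odd number of repeats, and deleting $v$ replaces all these pairs by one change.

Suppose they include just one repeat, the $m$th of the word, with $i$ changes before it and $g-i$ after it. The cyclic words $pv$ and $qv$ are obtained by switching the type of the last pair and of the first pair, respectively. By Proposition~\ref{prop:lambda} the coefficient is $\lambda_i-\lambda_{i-1}$. If $n_{m-1}+n_m\ge g$, the sum over $g-n_m\le i\le n_{m-1}$ telescopes to $\lambda_{n_{m-1}}-\lambda_{n_m}$. Otherwise it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Divide each $D_g$ by its own constant $\lambda_1$. For odd $i$, the ratio $\lambda_i/\lambda_1=\frac1i\binom{g-2}{i-1}$ is a $2$-adic integer. For even $i$, the ratio
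\[
\frac{\lambda_i}{\lambda_1}=\binom{g-1}{i}\frac{2^{g-1}}{(g-1)(2^{g-1}-1)}
\]
is twice a $2$-adic integer, because $2^{g-1}>g-1$.

Consider the words with $n_0$ odd and $n_1,\ldots,n_r$ even. The formula of Lemma~\ref{lem:leading} preserves their span and now has $2$-integral coefficients. Modulo $2$, only its term $m=1$ survives. Thus, modulo $2$, it sends $(1,n_1,n_2,\ldots,n_r)$ to $(1,n_2,\ldots,n_r)$ if $g=n_1+1$, and to zero if $g>n_1+1$.

Fix $r$ and $n$, and order lexicographically the sequences $\mathbf g=(g_1,\ldots,g_r)$ of odd integers $g_i\ge3$ with sum $n$. For two such sequences $\mathbf g$ and $\mathbf g'$, take the coefficient of $xy$ in
\[
D_{g_r}\cdots D_{g_1}\,(1,\,g'_1-1,\ldots,g'_r-1).
\]
Each operator must remove exactly one repeat, so Lemma~\ref{lem:leading} computes this coefficient. Modulo $2$, it is $1$ if $\mathbf g=\mathbf g'$ and $0$ if $\mathbf g>\mathbf g'$. The square matrix of these coefficients is therefore invertible.

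Now take a nontrivial linear combination of monomials in the $D_g$. Since $D_g$ shortens words by $g$ letters, we may assume that the indices in every monomial have the same sum $n$. Let $r$ be the least length of a monomial that occurs. Longer monomials kill the words with $r$ repeats, so the previous paragraph shows that the combination is nonzero. This proves the first assertion.

Give the generator $\sigma_g$ weight $g$. By Lemma~\ref{lem:lie}, a nonzero Lie polynomial of weight $n$ in the generators gives a closed cochain $\alpha$, supported on balanced graphs with $2n$ edges. The operator $D_\alpha$ is the same Lie polynomial in the $D_{\sigma_g}$. It is nonzero, because a free Lie algebra embeds in the free associative algebra. So $\alpha$ is nonzero on some entry of $C$, and hence on $H_0(G^{(n)})$.
\end{proof}

\begin{example}
The $\lambda_i$ are $6,9,6$ for $g=3$, and $10,\frac{75}2,60,\frac{75}2,10$ for $g=5$. For $w=(1,2,4)=xyyxyyxyxy$, Lemma~\ref{lem:leading} gives $D_5D_3w=\frac{495}2\,xy$ and $D_3D_5w=150\,xy$. So the cycle $C_{w,xy}$ pairs nontrivially with $[\sigma_3,\sigma_5]$, and $H^{26}(\cM_8;\Q)\ne0$.
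\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbb L_g$ be the part of weight $g$ in the free Lie algebra on $\sigma_3,\sigma_5,\ldots$. Theorems~\ref{thm:free} and~\ref{thm:comparison} give $\dim H^{4g-6}(\cM_g;\Q)\ge\dim\mathbb L_g$. The space $\mathbb L_g$ contains $\sigma_g$ for odd $g\ge3$, and contains $[\sigma_3,\sigma_{g-3}]\ne0$ for even $g\ge8$. This proves the nonvanishing.

Let $d_g$ be the number of sequences of odd integers at least $3$ with sum $g$. Then $d_0=1$, $d_1=d_2=0$, and $d_g=d_{g-2}+d_{g-3}$ for $g\ge3$. In particular $d_5=d_6=d_7=1$. By induction, $d_g\le\beta_0^g$ for all $g$, and $d_g\ge\beta_0^{g-7}$ for $g\ge5$.

The Lyndon basis of $\mathbb L_g$ is indexed by the rotation classes of those sequences that are not proper powers \cite{Reu}. A proper power is determined by a sequence with sum at most $g/2$, so there are at most $g\beta_0^{g/2}$ of them. Each rotation class has at most $g$ members. Hence, for $g\ge5$,
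\[
\dim H^{4g-6}(\cM_g;\Q)\ \ge\ \frac{\beta_0^{g-7}}{g}-\beta_0^{g/2}.
\]
For positive $\beta<\beta_0$, this exceeds $\beta^g$ once $g$ is large. The constant $c_\beta$ accounts for the finitely many remaining values of $g$.
\end{proof}

\end{document}
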